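\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newcommand{\zs}{\mathbb{Z}}
\newcommand{\qs}{\mathbb{Q}}
\newcommand{\GF}{\mathbb{F}}
\newcommand{\GK}{\mathbb{K}}
\newcommand{\GL}{\mathbb{L}}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\steps}{\mathfrak{S}}
\DeclareMathOperator{\Res}{Res}
\def\cqfd{\par\nopagebreak\rightline{\vrule height 3pt width 5pt depth 2pt}\medbreak}

\newtheorem{Theorem}{Theorem}
\newtheorem{Propo}[Theorem]{Proposition}
\newtheorem{Coro}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}
\title{\bf Walks on the slit plane: one cut and one residue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a finite set of steps in $\zs^2$, and consider the walks that leave the origin and then stay off the half-line $\{(k,0):k\le 0\}$. Bousquet-M\'elou expressed their generating function in terms of the canonical factors of the series counting walks that end on the $x$-axis, and proved that its logarithm is D-finite. Her proof relies on the theory of diagonals of rational and D-finite series.

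We give a short, self-contained proof of the whole theorem. The formulae come from cutting a walk once. The logarithms are residues in one auxiliary variable, and the rank--nullity theorem confines all their derivatives to a finite-dimensional space. No diagonal and no differential operator is needed. Algebraicity for steps of height at most one follows in a few lines.
\end{abstract}

\section{Introduction}

A walk on the square lattice is said to live on the \emph{slit plane} if it starts at $(0,0)$ and none of its later vertices belongs to ${\cal H}=\{(k,0):k\le 0\}$. Give the weight $x^iy^jt^n$ to a walk with $n$ steps ending at $(i,j)$, and write $\bx=1/x$, $\by=1/y$. Bousquet-M\'elou and Schaeffer~\cite{BMS} found that the total weight of these walks is
\begin{equation}\label{square}
S(x,y;t)=\frac{\left(1-2t(1+\bx)+\sqrt{1-4t}\right)^{1/2}\left(1+2t(1-\bx)+\sqrt{1+4t}\right)^{1/2}}{2\,(1-t(x+\bx+y+\by))}.
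\end{equation}
Soon afterwards, Bousquet-M\'elou solved the problem for an arbitrary finite set of steps~\cite[Theorem~12]{BM}. Let $1/K$ count all walks and let $B$ count those that end on the $x$-axis. Write $B=B_-B_0B_+$, where the three factors involve respectively negative powers of $x$, no $x$ at all, and positive powers of $x$. Her theorem states that
$$
L=B_0,\qquad S_0=B_+,\qquad S=\frac1{KB_0B_-},
$$
where $L$ counts loops and $S_0$ counts the walks on the slit plane that end on the axis, and that \emph{the logarithms of these three series are D-finite}. The series themselves need not be D-finite~\cite[Proposition~22]{BM}.

The two halves of this theorem have had very different proofs. The identities are derived twice in~\cite{BM}, by a decomposition of walks into three pieces and by a functional equation. Both derivations are short, and Xin~\cite{Xin} later obtained the factorization from a general result on free monoids. The D-finiteness, on the other hand, is imported. One treats $\bx$ and $\by$ as new independent variables, and then appeals to the algebraicity of diagonals of rational series~\cite{Furstenberg}, to the closure of D-finite series under algebraic substitution, product and specialization~\cite{Lip89}, and to Lipshitz's theorem on diagonals of D-finite series~\cite{Lip88}. We refer to~\cite{CCMZ} for the history of this last theorem and for a recent proof.

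Our purpose is to prove the theorem without any of these tools. The gain lies mostly in the second half. The key observation is that only \emph{one residue in one variable} is ever required, and that it is taken in an explicit finite-dimensional space $V$. The residues can then be counted directly. The space $V$ contains a chain of subspaces whose dimensions grow linearly, and differentiation maps each of them almost injectively into the next. The exact derivatives therefore have bounded codimension, and the residue kills them. Whereas Lipshitz constructs annihilating operators, one variable at a time, and must then show that a nonzero equation survives the extraction of coefficients, this count gives D-finiteness in all variables at once.

\medskip
Here is the plan of the paper, together with the origin of each ingredient. Section~\ref{prelim} fixes the notation. In Section~\ref{cut} we cut a walk in two. This is a Wiener--Hopf decomposition in the tradition of~\cite{Spitzer,Gessel,Xin}, and it is one of the two cuts used in~\cite[Proposition~8]{BM}, where they are credited to Schaeffer. In Section~\ref{bilateral} we show that $B$ is algebraic by factoring $K$ with respect to $y$, as in Gessel's proof~\cite{Gessel} of Furstenberg's theorem.

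Section~\ref{residues} contains the dimension count. Its chain of subspaces is of the kind used in~\cite{Lip88}. Counting modulo exact derivatives is the principle behind known bounds on the order of telescopers~\cite{AZ,BCSLS}; the closest argument we know is that of Chen, Kauers and Koutschan~\cite[Theorem~6]{CKK}. In geometric language it expresses the finiteness of a de Rham cohomology group, which Christol applied to diagonals~\cite{Christol}. Thus the techniques have precedents, and our contribution is the reduction of the theorem to their most elementary case. The pieces are assembled in Section~\ref{solution}, where we also recover the algebraicity theorem of~\cite{BM} and formula~\eqref{square}. None of the works just cited is used in the proofs.

\section{Preliminaries}\label{prelim}

\subsection{Walks}
Let $\steps$ be a finite subset of $\zs^2$. A \emph{walk} of length $n\ge0$ is a sequence $w_0=(0,0),w_1,\dots,w_n$ with all differences $w_i-w_{i-1}$ in $\steps$. With the weights of the introduction, the generating function of all walks is $1/K$, where
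$$
K(x,y;t)=1-t\sum_{(i,j)\in\steps}x^iy^j .
$$
We use four more series.
\begin{itemize}
\item $B(x;t)=[y^0]\,1/K$ counts \emph{bilateral} walks, those that end on the $x$-axis.
\item $S(x,y;t)$ counts \emph{walks on the slit plane}, those for which $w_1,\dots,w_n\notin{\cal H}$.
\item $S_0(x;t)=[y^0]\,S$ counts bilateral walks on the slit plane.
\item $L(t)$ counts \emph{loops}, the walks that end at the origin and visit no point $(k,0)$ with $k<0$.
\end{itemize}

\subsection{The canonical factorization}
Let $R$ be a field of characteristic zero, and let $F\in 1+tR[x,\bx][[t]]$. Split $\log F$ into its terms with a negative, zero and positive exponent of $x$, and call $F_-$, $F_0$, $F_+$ the exponentials of the three parts. Then
$$
F=F_-F_0F_+,\qquad F_-\in1+t\bx R[\bx][[t]],\quad F_0\in1+tR[[t]],\quad F_+\in1+txR[x][[t]].
$$
Taking logarithms shows that no other triple has these properties. This is the \emph{canonical factorization} of $F$ with respect to $x$.

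\subsection{Algebraic and D-finite series}
We need one fact on algebraic elements. Let $\partial$ be a derivation of a field of characteristic zero, let $k$ be a subfield stable under $\partial$, and let $A$ be algebraic over $k$. Then
\begin{equation}\label{stable}
\mbox{$k(A)$ has finite dimension over $k$ and is stable under $\partial$.}
\end{equation}
Indeed, if $P$ is the minimal polynomial of $A$, differentiating $P(A)=0$ gives $P'(A)\,\partial A\in k[A]$, and $P'(A)\ne0$.

A series of $\qs(x,y)((t))$ is \emph{D-finite} if its partial derivatives of all orders in $x,y,t$ span a finite-dimensional space over $\qs(x,y,t)$. Clearly, sums and differences of D-finite series are D-finite. A variable that does not occur in the series plays no role in this definition: in a linear relation between derivatives, one may clear denominators and extract a suitable coefficient of that variable.

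\section{Cutting a walk in two}\label{cut}

Call a bilateral walk a \emph{record walk} if none of its vertices on the $x$-axis lies strictly to the left of its endpoint. Let $D$ be the generating function of record walks.

\begin{Lemma}\label{onecut}
We have $1/K=DS$ and $B=DS_0$.
\end{Lemma}
{\bf Proof.} Cut a walk at a vertex $w_m$, and translate the second piece so that it starts at the origin. The result is a record walk followed by a walk on the slit plane if and only if $w_m$ is on the axis, no earlier vertex on the axis is strictly to its left, and every later vertex on the axis is strictly to its right. Exactly one index $m$ qualifies: the time of the last visit to the leftmost visited point of the axis. Hence $1/K=DS$. Since $D$ does not involve $y$, the coefficient of $y^0$ gives $B=DS_0$.
\cqfd

\section{The series of bilateral walks}\label{bilateral}

We now use the canonical factorization with respect to $y$.

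\begin{Lemma}\label{poly}
Let $F\in1+tR[y,\by,t]$, and suppose that all exponents of $y$ in $F$ lie in $[-m,m]$. Then $F_+$ and $F_-$ are polynomials of degree at most $m$, in $y$ and $\by$ respectively. Their coefficients, and the series $F_0$, are algebraic over $R(t)$.
\end{Lemma}
{\bf Proof.} The series $1/(F_0F_+)$ has no negative power of $y$, so $F_-=F/(F_0F_+)$ has no exponent below $-m$. Symmetrically, $F_+$ has none above $m$. Thus
$$
y^mF=(y^mF_-)\cdot(F_0F_+)
$$
is a factorization in $R((t))[y]$. The first factor is monic, and its roots are among those of $y^mF\in R(t)[y]$. Its coefficients are therefore algebraic over $R(t)$. By Euclidean division, so are those of the second factor, whose constant term is $F_0$.
\cqfd

\begin{Propo}\label{Balg}
The series $B$ is algebraic over $\qs(x,t)$.
\end{Propo}
{\bf Proof.} Apply Lemma~\ref{poly} to $K$, with $R=\qs(x)$: the series $K_0=\exp([y^0]\log K)$ is algebraic over $\qs(x,t)$. As $t\,\partial_tK=K-1$, we have $1/K=1-t\,\partial_t\log K$. Extracting the coefficient of $y^0$ gives
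$$
B=1-t\,\frac{\partial_tK_0}{K_0},
$$
which is algebraic by~\eqref{stable}.
\cqfd

\section{A finite-dimensional space of residues}\label{residues}

Let $z$ be a new variable, and consider the fields
$$
\GF=\qs(x,y,t)\quad\subset\quad\GK=\qs(x,y)((t))\quad\subset\quad\GL=\qs(x,y)((z))((t)).
$$
The field $\GL$ contains $\GF(z)$ and carries the four derivations $\partial_x,\partial_y,\partial_z,\partial_t$. The kernel of $\partial_z$ is $\GK$. Let $\Res:\GL\to\GK$ extract the coefficient of $z^{-1}$. This map is $\GF$-linear, commutes with $\partial_x,\partial_y,\partial_t$, and vanishes on the image of $\partial_z$.

\begin{Propo}\label{res}
Let $A\in1+t\,\qs(x,y)[z,1/z][[t]]$ be algebraic over $\GF(z)$, and let $\rho\in\GF(z)$. Then $\Res(\rho\log A)$ is D-finite.
\end{Propo}
{\bf Proof.} Let $E=\GF(z)(A)$ and $V=E+E\log A$. By~\eqref{stable} and the rule $\partial\log A=\partial A/A$, the space $V$ has finite dimension $d$ over $\GF(z)$ and is stable under the four derivations. We may assume that $\rho\log A\neq0$, and choose a basis $e_1,\dots,e_d$ of $V$ with $e_1=\rho\log A$.

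Let $q\in\GF[z]$ be a common denominator for the coordinates of the $4d$ derivatives $\partial e_i$. Let $c$ bound the degrees in $z$ of $q$ and of the coordinates of all the $q\,\partial e_i$. For $n\ge0$, put
$$
V_n=\Big\{\,q^{-n}\sum_{i=1}^dp_ie_i\ :\ p_i\in\GF[z],\ \deg p_i\le cn\Big\}.
$$
This space has dimension $d(cn+1)$ over $\GF$, and $V_n\subset V_{n+1}$. Each of the four derivations sends $V_n$ into $V_{n+1}$, because
$$
\partial\Big(\frac{p\,e_i}{q^n}\Big)=\frac{(q\,\partial p-np\,\partial q)\,e_i+p\,(q\,\partial e_i)}{q^{n+1}} .
$$

Consider the $\GF$-linear map $\partial_z:V_n\to V_{n+1}$. Its kernel lies in $V\cap\GK$. Elements of $\GK$ that are linearly independent over $\GF$ remain so over $\GF(z)$, as one sees by clearing denominators and comparing coefficients of $z$. So the kernel has dimension at most $d$, and the image has dimension at least $dcn$. Since $\Res$ vanishes on this image,
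$$
\dim_{\GF}\Res(V_{n+1})\ \le\ d\big(c(n+1)+1\big)-dcn\ =\ d(c+1).
$$
The bound does not depend on $n$. Hence the increasing union $\bigcup_n\Res(V_n)$ has dimension at most $d(c+1)$. This union contains $\Res(e_1)$ and is stable under $\partial_x,\partial_y,\partial_t$, so it contains all the derivatives of $\Res(e_1)$.
\cqfd

\section{The solution of the model}\label{solution}

\subsection{Arbitrary steps}

\begin{Theorem}[Bousquet-M\'elou~\cite{BM}]\label{main}
Let $\steps$ be any finite subset of $\zs^2$, and let $B=B_-B_0B_+$ be the canonical factorization, with respect to $x$, of the series of bilateral walks. Then
$$
L(t)=B_0(t),\qquad S_0(x;t)=B_+(x;t),\qquad S(x,y;t)=\frac1{K(x,y;t)\,B_0(t)\,B_-(\bx;t)} .
$$
The series $\log L$, $\log S_0$ and $\log S$ are D-finite.
\end{Theorem}
{\bf Proof.} A record walk ends at an abscissa at most $0$, and the record walks that end at the origin are exactly the loops. A nonempty walk counted by $S_0$ ends at a positive abscissa. Therefore $B=(D/L)\cdot L\cdot S_0$, which holds by Lemma~\ref{onecut}, is the canonical factorization of $B$. This gives $L=B_0$, $S_0=B_+$ and $D=B_0B_-$, and the third identity is $1/K=DS$.

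In $\GL$ we have $1/(x-z)=\sum_{n\ge0}\bx^{n+1}z^n$. By the definition of the canonical factors,
$$
\log B_0=\Res\frac{\log B(z;t)}{z},\qquad
\log B_-=\Res\frac{\log B(z;t)}{x-z},
$$
and trivially
$$
\log B=\Res\frac{\log B(x;t)}{z},\qquad
\log K=\Res\frac{\log K(x,y;t)}{z}.
$$
These four series are D-finite by Propositions~\ref{Balg} and~\ref{res}. Hence so are
$$
\log L=\log B_0,\qquad \log S_0=\log B-\log B_0-\log B_-,\qquad \log S=-\log K-\log B_0-\log B_- .
$$
\cqfd

\subsection{Steps of small height}

Lemma~\ref{poly} also yields Theorem~17 of~\cite{BM}, without Puiseux series and without any further decomposition of walks.

\begin{Coro}
Assume that $|j|\le1$ for all $(i,j)\in\steps$. Write $K=1-t(\by A_{-1}+A_0+yA_1)$ with $A_j\in\qs[x,\bx]$, and let $\Delta_-\Delta_0\Delta_+$ be the canonical factorization, with respect to $x$, of
$$
\Delta=(1-tA_0)^2-4t^2A_1A_{-1}.
$$
Then
$$
B=\frac1{\sqrt\Delta},\qquad L=\frac1{\sqrt{\Delta_0}},\qquad S_0=\frac1{\sqrt{\Delta_+}},\qquad S=\frac{\sqrt{\Delta_0\Delta_-}}{K},
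$$
and these series are algebraic.
\end{Coro}
{\bf Proof.} Lemma~\ref{poly}, with $m=1$, gives $K=K_0(1-\alpha y)(1-\beta\by)$ with $\alpha,\beta\in t\,\qs(x)[[t]]$. Comparing coefficients of $y$, we find
$$
K_0(1+\alpha\beta)=1-tA_0,\qquad K_0\alpha=tA_1,\qquad K_0\beta=tA_{-1},
$$
so that $\Delta=K_0^2(1-\alpha\beta)^2$. On the other hand, $B=[y^0]\,1/K=K_0^{-1}\sum_{n\ge0}(\alpha\beta)^n$. Thus $\log B=-\frac12\log\Delta$, and the formulae follow from Theorem~\ref{main}. The factors of $\Delta$ are algebraic by Lemma~\ref{poly}, applied with $R=\qs$ and with $x$ in place of $y$.
\cqfd

\noindent{\bf Example: the square lattice.} Here $\Delta$ is the product over $\varepsilon=\pm1$ of
$$
1-t(x+\bx+2\varepsilon)=\Big(1-\frac{t\bx}{a_\varepsilon}\Big)\,a_\varepsilon\,\Big(1-\frac{tx}{a_\varepsilon}\Big),
\qquad\mbox{where}\quad a_\varepsilon=\frac{1-2\varepsilon t+\sqrt{1-4\varepsilon t}}2 .
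$$
Hence $\Delta_0\Delta_-=(a_1-t\bx)(a_{-1}-t\bx)$, and we obtain~\eqref{square}.

\section{Further directions}

\subsection{Weights and coefficients}
The proofs are unchanged if the steps carry weights in a field of characteristic zero, which then replaces $\qs$. Moreover, Proposition~\ref{res} with $A=B(z;t)$ and $\rho=z^{-i-1}$ shows that every coefficient $[x^i]\log B$ is D-finite. In particular this holds for the series counting walks on the slit plane that end at $(p,0)$, where $p>0$ is minimal such that these walks exist, since this series equals $[x^p]\log S_0=[x^p]\log B$.

\subsection{What the argument does not give}
Lemma~\ref{onecut} and the three identities hold in $\zs^d$ for any $d\ge2$. But $B$ is usually transcendental when $d\ge3$, and then Proposition~\ref{res} does not apply. In the plane, our count only bounds the order of the differential equations from above. It says nothing on the conjecture of~\cite{BM} describing the sets of steps for which $S$ is algebraic, of which Rubey~\cite{Rubey} proved a special case.

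\end{document}
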